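# The conformal sphere theorem in four dimensions via linear equations

Claude

*Autonomous unpublished manuscript*

**Contents**

0\. Introduction

1\. An existence result

2\. Weak pinching and the Ricci flow

3\. The proof of Theorem A

Appendix

References

## 0. Introduction

Can one integral of the curvature determine a smooth manifold? For surfaces, the Gauss–Bonnet formula shows that it can. In this paper we give a short proof of the four-dimensional answer found by Chang, Gursky and Yang.

Let $(M^4,g)$ be a closed, connected Riemannian four-manifold, not necessarily orientable. We write $W$ for its Weyl tensor, $E$ for its trace-free Ricci tensor and $R$ for its scalar curvature. Margerin [Ma], sharpening earlier pinching theorems such as Huisken's [Hu], proved that $M^4$ is diffeomorphic to $S^4$ or $\mathbf RP^4$ provided that at every point

$$
R>\bigl(6|W|^2+12|E|^2\bigr)^{1/2}. \tag{0.1}
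$$

Chang, Gursky and Yang replaced this *weak pinching* condition by a conformally invariant one.

**Theorem A** ([CGY3]). *Suppose that*

*(i) the Yamabe invariant $Y(M^4,g)$ is positive, and*

*(ii) $\displaystyle\int_{M^4}|W|^2\,dvol<16\pi^2\chi(M^4)$.*

*Then $M^4$ is diffeomorphic to $S^4$ or to $\mathbf RP^4$.*

*Remarks.*

1. Here $Y(M^4,g)$ is the infimum of $vol(\tilde g)^{-1/2}\int R_{\tilde g}\,dvol_{\tilde g}$ over metrics $\tilde g$ conformal to $g$.
2. We use $|\cdot|$ for tensor norms, so that $|W|^2=W_{ijkl}W^{ijkl}$. We use $\|\cdot\|$ for the Hilbert–Schmidt norm of a linear map between spaces of two-forms.
3. The case of equality in (ii), which is the subject of Theorems B and C of [CGY3], is not treated here.

The link between (ii) and (0.1) is the Chern–Gauss–Bonnet formula, which may be arranged as

$$
\kappa:=\int\bigl(R^2-6|W|^2-12|E|^2\bigr)\,dvol=12\Bigl(16\pi^2\chi(M^4)-\int|W|^2\,dvol\Bigr). \tag{0.2}
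$$

Thus $\kappa$ is a conformal invariant, and (ii) says that $\kappa>0$.

The proof in [CGY3] constructs a conformal metric satisfying (0.1) and then quotes Margerin's theorem. The construction builds on [CGY1] and [CGY2]. It involves a fourth order regularization of the $\sigma_2$-equation, delicate integral estimates, and the Yamabe flow. Gursky and Viaclovsky [GV] found a more direct proof of the main result of [CGY1], by a continuity method that needs gradient, second derivative and Evans–Krylov estimates for a fully nonlinear equation. Chen and Zhu [CZ] proved a generalization of Theorem A in which the conformal step is a modified Yamabe problem. That step yields only positive isotropic curvature, so they rely on the classification in [CTZ], which requires Ricci flow with surgery on orbifolds.

We keep the two-step plan of [CGY3], but our conformal step solves only linear equations. A sequence of first eigenfunctions of the conformal Laplacian, suitably averaged, gives a metric satisfying (0.1) up to an error that is small in $L^1$. The ordinary heat equation then removes the error. We also prove Margerin's theorem, by an elementary estimate of one cubic polynomial. Apart from textbook facts, the only result we quote is Hamilton's 1986 convergence criterion for the Ricci flow without surgery.

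Several ideas have antecedents.

- Treating a nonlinear operator by repeatedly inverting a Laplacian in $L^2$ is the method of Cordes and Campanato (see [Ca]).
- Buchdahl [Bu] combines linear equations with a Lorentzian quadratic form to obtain positivity on complex surfaces. Wang and Wei [WW] recently used principal eigenfunctions to reprove Gursky's integral inequality for four-manifolds with $b_1>0$.
- Convexity properties of admissible conformal factors are familiar from the $\sigma_k$-equations (see [Vi]).
- Our heat equation plays the part of the Yamabe flow in [CGY1]; compare also the mollification of conformal factors in [LN]. Identity (1.8) below belongs to the calculus of Li and Yau [LY].
- The cubic inequality in the Appendix is known. It underlies [Ma], and it is proved with Lagrange multipliers in [CGY3, Lemma 4.3 and Proposition 4.4]. Only our proof of it differs.

The paper is organized as follows. Section 1 constructs the pinched conformal metric. Section 2 proves Margerin's theorem, with the cubic inequality deferred to the Appendix. Section 3 deduces Theorem A.

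## 1. An existence result

The aim of this section is to prove:

**Theorem 1.1.** *If $Y(M^4,g)>0$ and $\kappa>0$, then some smooth metric conformal to $g$ satisfies (0.1).*

Scale $g$ to have unit volume. Throughout the section, all norms, derivatives and integrals are taken with respect to $g$. A superscript $\circ$ denotes the trace-free part. For $u\in C^\infty(M^4)$, set

$$
S_u=R+6\Delta u-6|\nabla u|^2,\qquad E_u=E+2(\nabla^2u+du\otimes du)^\circ. \tag{1.1}
$$

The metric $e^{-2u}g$ has scalar curvature $e^{2u}S_u$ and trace-free Ricci tensor $E_u$. It satisfies (0.1) exactly when

$$
S_u>\bigl(6|W|^2+12|E_u|^2\bigr)^{1/2}. \tag{1.2}
$$

We introduce the smooth positive function

$$
N_u=\bigl(6|W|^2+12|E_u|^2+\kappa\bigr)^{1/2}.
$$

The conformal invariance of $\kappa$ then takes the form

$$
\int N_u^2=\int S_u^2\qquad\text{for every }u. \tag{1.3}
$$

We first record how $S_u$ and $N_u$ behave under averaging.

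**Lemma 1.2.** *Let $u=\sum p_ku_k$ be a finite convex combination. Then*

$$
S_u\ge\sum p_kS_{u_k},\qquad S_u-N_u\ge\sum p_k\,(S_{u_k}-N_{u_k}).
$$

*Proof.* Put $\xi_k=du_k-du$. Since $\sum p_k\,du_k\otimes du_k=du\otimes du+\sum p_k\,\xi_k\otimes\xi_k$, we have

$$
S_u=\sum p_kS_{u_k}+6\sum p_k|\xi_k|^2,\qquad E_u=\sum p_kE_{u_k}-2\sum p_k(\xi_k\otimes\xi_k)^\circ.
$$

In four dimensions $|(\xi\otimes\xi)^\circ|=\frac{\sqrt3}{2}|\xi|^2$. Now $N_u$ is the length of the vector $(\sqrt6\,W,\sqrt{12}\,E_u,\sqrt\kappa)$, so the triangle inequality gives

$$
N_u\le\sum p_kN_{u_k}+6\sum p_k|\xi_k|^2.
$$

Both claims follow. $\square$

The next result produces an approximate solution of (1.2).

**Proposition 1.3.** *For every $\delta>0$ there are smooth functions $u$ and $f\ge0$ such that*

$$
S_u>0,\qquad S_u-N_u\ge-f,\qquad\int f<\delta. \tag{1.4}
$$

*Proof.* Let $L=-6\Delta+R$, so that $S_u=e^uL(e^{-u})$. Given a smooth function $V>0$, the eigenvalue problem $Lw=\lambda Vw$ has a smooth first eigenfunction $w>0$. Its eigenvalue is positive, because

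$$
\lambda\int Vw^2=\int wLw\ge Y(M^4,g)\Bigl(\int w^4\Bigr)^{1/2}>0.
$$

Taking $u=-\log w$ and $a=1/\lambda$, we have solved $aS_u=V$ with a constant $a>0$.

Starting from $V_0=1$, we may therefore define smooth functions $u_k$, constants $a_k>0$ and smooth functions $V_{k+1}>0$ by

$$
a_kS_{u_k}=V_k,\qquad V_{k+1}=a_kN_{u_k}. \tag{1.5}
$$

By (1.3), $\int V_{k+1}^2=\int V_k^2$. Hence $\int V_k^2=1$ for all $k$, and so $\int V_k\le1$. By (1.1) we also have $\int V_k=a_k\int S_{u_k}\le a_k\int R$.

Let $s_n=a_0+\dots+a_{n-1}$ and $u=s_n^{-1}\sum_{k<n}a_ku_k$. Lemma 1.2 gives $S_u>0$ and

$$
S_u-N_u\ge\frac1{s_n}\sum_{k<n}(V_k-V_{k+1})\ge-\frac{V_n}{s_n}.
$$

The function $f=V_n/s_n$ satisfies

$$
\int f\le\frac1{s_n}\min\Bigl\{1,\ a_n\int R\Bigr\}.
$$

If $\sum a_k$ diverges, then $s_n\to\infty$. If it converges, then $a_n\to0$ while $s_n\ge a_0$. In both cases $\int f<\delta$ for large $n$. $\square$

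We have no control on the derivatives of this $u$ as $\delta\to0$. What matters in the next proposition is that its constants do not depend on the initial function.

**Proposition 1.4.** *There are constants $c,\tau>0$, depending only on $g$, with the following property. Let $u_0$ be any smooth function, let $v(t)=e^{t\Delta}(e^{u_0})$, and let $u=\log v$. Then at time $\tau$,*

$$
v\Bigl[S_u-\bigl(6|W|^2+12|E_u|^2\bigr)^{1/2}\Bigr]\ \ge\ \tau v+e^{c\tau}\,e^{\tau\Delta}\bigl[e^{u_0}(S_{u_0}-N_{u_0})\bigr]. \tag{1.6}
$$

*Proof.* Write $\Box=\partial_t-\Delta$, using the rough Laplacian on tensors. Put $h=|\nabla^2u|$ and $q=|\nabla u|^2$. The letter $C$ denotes constants that depend only on $g$.

In terms of $v$, the formulas (1.1) read

$$
vS_u=Rv+6\Delta v-12vq,\qquad vE_u=vE+2(\nabla^2v)^\circ. \tag{1.7}
$$

Since $\Box u=q$, Bochner's formula gives $\Box q=-2h^2-2Ric(\nabla u,\nabla u)+2\langle\nabla u,\nabla q\rangle$. Therefore

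$$
\Box(vq)=-2vh^2-2v\,Ric(\nabla u,\nabla u). \tag{1.8}
$$

The remaining terms in (1.7) are linear in $v$. For a time-independent tensor $T$ we have $\Box(vT)=-2\nabla_{\nabla v}T-v\Delta T$. Also $\Box\Delta v=0$, and commuting derivatives gives

$$
\Box\nabla^2v=Riem*\nabla^2v+\nabla Riem*\nabla v.
$$

Since $|\nabla v|\le v(1+q)$ and $|\nabla^2v|\le v(h+q)$, we conclude that

$$
\Box(vS_u)\ge24vh^2-Cv(1+q),\qquad|\Box(vW)|+|\Box(vE_u)|\le Cv(1+h+q). \tag{1.9}
$$

Let $K>0$ be a constant to be chosen, and let $\tau=\kappa/(4K)$. For $0\le t\le\tau$ define

$$
X=v\bigl(\sqrt6\,W,\ \sqrt{12}\,E_u,\ \sqrt{\kappa-2Kt}\,\bigr),\qquad N=|X|/v,\qquad\Phi=v(S_u-N).
$$

Note that $X$ never vanishes, and that $N=N_{u_0}$ at $t=0$. Applying $\Box$ to the last component of $X$ gives $-Kv/\sqrt{\kappa-2Kt}$. Hence Kato's inequality and (1.9) yield

$$
\Box|X|\le\frac{\langle X,\Box X\rangle}{|X|}\le Cv(1+h+q)-\frac{Kv}{N}.
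$$

It follows that there is a constant $c=c(g)>0$, independent of $K$, for which

$$
\Box\Phi\ge v\Bigl[24h^2-6c(1+h+q)+\frac KN\Bigr]. \tag{1.10}
$$

To remove $q$, we use (1.1) and $|\Delta u|\le2h$:

$$
6q=R+6\Delta u-S_u\le R+12h-N-\Phi/v.
$$

Substituting this into (1.10) gives

$$
\Box\Phi-c\Phi\ge v\Bigl[\bigl(24h^2-18ch-6c-cR\bigr)+cN+\frac KN\Bigr]\ge v\bigl[2\sqrt{cK}-C\bigr].
$$

Now fix $K$ so that $2\sqrt{cK}-C\ge1$. Then $\Box\bigl(e^{c(\tau-t)}\Phi-tv\bigr)\ge0$ on $[0,\tau]$. By the maximum principle,

$$
\Phi(\tau)-\tau v(\tau)\ge e^{c\tau}\,e^{\tau\Delta}\Phi(0).
$$

This implies (1.6), since $N\ge(6|W|^2+12|E_u|^2)^{1/2}$. $\square$

*Proof of Theorem 1.1.* Let $u_0$ and $f$ satisfy (1.4), with $\delta$ to be chosen, and let $v$ and $u$ be as in Proposition 1.4.

Since $S_{u_0}>0$, (1.7) shows that $\Delta v(0)\ge-\Lambda v(0)$, where $\Lambda=\frac16\max|R|$. Hence $\partial_tv=e^{t\Delta}\Delta v(0)\ge-\Lambda v$, and so $v(0)\le e^{\Lambda\tau}v(\tau)$.

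The heat kernel of $g$ at the fixed time $\tau$ lies between two positive constants $m\le m'$. In particular $\max v(\tau)\le(m'/m)\min v(\tau)$. Consequently, at every point,

$$
e^{\tau\Delta}\bigl[v(0)f\bigr]\le m'\delta\max v(0)\le\frac{(m')^2}{m}\,e^{\Lambda\tau}\,\delta\,v(\tau).
$$

Inserting this in (1.6), we find that at time $\tau$

$$
S_u-\bigl(6|W|^2+12|E_u|^2\bigr)^{1/2}\ge\tau-\frac{(m')^2}{m}\,e^{(c+\Lambda)\tau}\,\delta.
$$

All constants on the right other than $\delta$ depend only on $g$. So (1.2) holds once $\delta$ is small. $\square$

*Remark.* The argument is unchanged if $W$ is replaced throughout by $\sqrt\alpha\,W$ with $\alpha\ge0$, including in the integral defining $\kappa$. It therefore also proves [CGY3, Theorem 1.4] and, for $\alpha=0$, the existence of a conformal metric with $\sigma_2>0$ established in [CGY1].

## 2. Weak pinching and the Ricci flow

In this section we prove:

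**Theorem 2.1** (Margerin [Ma]). *A closed four-manifold with a metric satisfying (0.1) admits a metric of constant positive curvature.*

Relative to the splitting $\Lambda^2\mathbf R^4=\Lambda^2_+\oplus\Lambda^2_-$, an algebraic curvature operator has the form

$$
Riem=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad A=rI+W^+,\quad C=rI+W^-,\quad r=\frac R{12}.
$$

Here $\|W^+\|^2+\|W^-\|^2=\frac14|W|^2$ and $\|B\|^2=\frac14|E|^2$. Define $x,y,b,\zeta\ge0$ by

$$
\|W^+\|^2=6x^2,\quad\|W^-\|^2=6y^2,\quad\|B\|^2=3b^2,\quad\zeta^2=x^2+y^2+b^2. \tag{2.1}
$$

Then $(12\zeta)^2=6|W|^2+12|E|^2$. So $\zeta$ is an $O(4)$-invariant seminorm, it vanishes exactly on tensors of constant curvature, and (0.1) says that $\zeta<r$.

Up to a constant rescaling of time, the reaction ODE of the Ricci flow is (see [Ha, §6])

$$
A'=A^2+BB^*+2A^\#,\qquad B'=AB+BC+2B^\#,\qquad C'=C^2+B^*B+2C^\#. \tag{2.2}
$$

Here $\#$ denotes the cofactor matrix, in suitably oriented orthonormal bases. We use Hamilton's convergence criterion in the following form.

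**Theorem 2.2** ([Ha, §5]; see also [Br, Theorem 5.23]). *Let $F$ be a closed, convex, $O(4)$-invariant set of algebraic curvature operators that is preserved by (2.2). Assume there are $\mu>0$ and $\varepsilon\in(0,1)$ such that $r\ge0$ and $\zeta\le\mu r^{1-\varepsilon}$ on $F$. If a metric on a closed four-manifold has positive scalar curvature, and its curvature lies in $F$ at every point, then its Ricci flow converges after rescaling to a metric of constant positive curvature.*

The set $F$ will come from the next lemma.

**Lemma 2.3.** *Let $\omega=\zeta/r$. Along a solution of (2.2), whenever $0<\zeta<r$ we have*

$$
0<(\log r)'\le4r,\qquad(\log\omega)'\le-r(1-\omega)^2.
$$

*Proof.* If $W^+$ has eigenvalues $\lambda_1,\lambda_2,\lambda_3$, then $A^2+2A^\#$ has the corresponding eigenvalues $3r^2+\lambda_i^2+2\lambda_j\lambda_k$, where $\{i,j,k\}=\{1,2,3\}$. Since $\sum\lambda_i=0$,

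$$
tr(A^2+2A^\#)=9r^2,\qquad\langle W^+,A^2+2A^\#\rangle=9\det W^+.
$$

The same holds for $C$ and $W^-$. The trace of the first equation in (2.2) now gives

$$
r'=3r^2+b^2. \tag{2.3}
$$

This proves the first claim, since $b\le\zeta<r$.

Next, we have $6\zeta\zeta'=\langle W^+,A'\rangle+\langle W^-,C'\rangle+2\langle B,B'\rangle$ and $\langle B,B^\#\rangle\le3|\det B|$. Hence $\zeta\zeta'\le P+2rb^2$, where

$$
P=\tfrac32\bigl(\det W^++\det W^-\bigr)+\tfrac12\bigl(\langle W^+,BB^*\rangle+\langle W^-,B^*B\rangle\bigr)+2|\det B|. \tag{2.4}
$$

Proposition A in the Appendix states that $P\le\zeta(3\zeta^2-b^2)$. Thus $\zeta\zeta'\le3\zeta^3+(2r-\zeta)b^2$. Together with (2.3), this gives

$$
(\log\omega)'\le-3(r-\zeta)+\frac{b^2}{\zeta^2}\Bigl(2r-\zeta-\frac{\zeta^2}r\Bigr)=(r-\zeta)\Bigl[-3+\frac{b^2}{\zeta^2}(2+\omega)\Bigr].
$$

Since $b\le\zeta$, the bracket is at most $-(1-\omega)$. The second claim follows. $\square$

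*Proof of Theorem 2.1.* By compactness there is $\omega_0\in(0,1)$ such that $\zeta\le\omega_0r$ on the manifold. Let $\varepsilon=\frac14(1-\omega_0)^2$, and choose $\mu>0$ such that $\zeta\le\mu r^{1-\varepsilon}$ on the manifold. The set

$$
F=\bigl\{\,r\ge0,\ \ \zeta\le\min(\omega_0r,\ \mu r^{1-\varepsilon})\,\bigr\}
$$

is closed and $O(4)$-invariant. It is convex because $\zeta$ is convex and the minimum is a concave function of $r$.

Consider a solution of (2.2) starting in $F$. If $\zeta=0$ initially, the solution keeps constant curvature and $r$ does not decrease, so it stays in $F$. Otherwise $\zeta$ remains positive, by uniqueness for the ODE. Lemma 2.3 then shows that $r$ increases and $\omega$ decreases, so that $\omega\le\omega_0$ persists. Moreover,

$$
\bigl(\log(\zeta r^{\varepsilon-1})\bigr)'=(\log\omega)'+\varepsilon(\log r)'\le-r(1-\omega_0)^2+4\varepsilon r=0.
$$

Hence $F$ is preserved, and Theorem 2.2 applies. $\square$

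## 3. The proof of Theorem A

By (0.2), hypothesis (ii) gives $\kappa>0$. Together with (i), this allows us to apply Theorem 1.1, which provides a metric on $M^4$ satisfying (0.1). By Theorem 2.1, $M^4$ is diffeomorphic to $S^4/\Gamma$ for a finite group $\Gamma\subset O(5)$ acting freely.

The order of $\Gamma$ divides $\chi(S^4)=2$, and the only orthogonal involution without fixed points on $S^4$ is the antipodal map. So $M^4$ is diffeomorphic to $S^4$ or $\mathbf RP^4$. $\square$

## Appendix

Here we prove the inequality used in Lemma 2.3. The notation is that of (2.1) and (2.4).

**Proposition A.** $P\le\zeta\,(3x^2+3y^2+2b^2)=\zeta\,(3\zeta^2-b^2)$.

*Proof.* Let $D$ be a trace-free symmetric $3\times3$ matrix with $\|D\|^2=6d^2$, where $d\ge0$. The polynomial $\det(tI+D)=t^3-3d^2t+\det D$ has three real roots, so its discriminant is nonnegative. This gives

$$
\det D\le2d^3. \tag{A1}
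$$

By homogeneity we may assume $\zeta=1$. If $b=0$, then (A1) gives $P\le3(x^3+y^3)\le3(x^2+y^2)$, as required. So assume $b>0$, in which case $x,y<1$.

*Step 1.* Write $BB^*=b^2(I+D)$, where $D$ is trace-free, and let $\|D\|^2=6\theta^2$ with $\theta\ge0$. The matrix $I+D$ is positive semidefinite with trace $3$. Hence $3+6\theta^2=\|I+D\|^2\le9$, that is, $\theta\le1$. By (A1),

$$
(\det B)^2\le b^6(1-3\theta^2+2\theta^3)=b^6(1-\theta)^2(1+2\theta)\le b^6(1-\theta^2)^2.
$$

By the Cauchy–Schwarz inequality, $\langle W^+,BB^*\rangle=b^2\langle W^+,D\rangle\le6\theta b^2x$. Since $B^*B$ has the same eigenvalues as $BB^*$, we likewise have $\langle W^-,B^*B\rangle\le6\theta b^2y$. Using (A1) for $W^\pm$, and $b\le1$, we obtain

$$
P\le3(x^3+y^3)+3\theta b^2(x+y)+2b^2(1-\theta^2).
$$

Now $3\theta(x+y)\le2\theta^2+\frac98(x+y)^2$, so $\theta$ drops out:

$$
P\le3(x^3+y^3)+\tfrac98b^2(x+y)^2+2b^2. \tag{A2}
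$$

*Step 2.* We have $(1-x)(1+x-y^2)=b^2+xy^2\ge b^2$, and the same with $x$ and $y$ exchanged. Therefore

$$
\frac{b^2}{1-x}+\frac{b^2}{1-y}\le2+(x-x^2)+(y-y^2)\le\frac52.
$$

Put $G=x^2(1-x)+y^2(1-y)$. The Cauchy–Schwarz inequality gives

$$
b^2(x+y)^2\le\Bigl(\frac{b^2}{1-x}+\frac{b^2}{1-y}\Bigr)G\le\frac52\,G.
$$

Since $\frac98\cdot\frac52<3$, (A2) yields

$$
P\le3(x^3+y^3)+3G+2b^2=3x^2+3y^2+2b^2.\qquad\square
$$
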